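\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Cbar}{\overline{C}}
\DeclareMathOperator{\End}{End}
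\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ob}{ob}

\title{Frobenius descent and algebraicity of isomonodromic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Litt proved that, for the formal isomonodromic deformation of a Picard--Fuchs equation, algebraicity, integrality and $\omega(p)$-integrality are equivalent. We give a short proof of their theorem. The main point is an elementary descent along Frobenius. It shows that if the deformation is $p$-integral to order $np$, then the $n$-th obstruction to deforming the Hodge filtration is divisible by $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can one recognize an algebraic solution of a differential equation from the denominators of its Taylor coefficients? By a theorem of Eisenstein, only finitely many primes divide the denominators of an algebraic power series. Lam and Litt \cite{LL25} conjecture that the converse holds for solutions of algebraic differential equations expanded at a non-singular point. They predict that it is even enough for the first $g(p)$ coefficients to be $p$-integral, where $g(p)/p\to\infty$. Their main theorem confirms this for isomonodromy equations, such as Painlev\'e VI, when the initial condition is a Picard--Fuchs equation. This paper gives a short proof of that theorem in its full generality.

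\subsection{Main result}

\begin{notation}\label{notation}
Let $R\subset\CC$ be a finitely generated $\Z$-algebra, $S$ a smooth $R$-scheme with $S_\CC$ connected, and $s\in S(R)$. Let $\Xbar\to S$ be smooth and projective, let $D\subset\Xbar$ be a relative simple normal crossings divisor, and put $X=\Xbar\setminus D$. After localizing $R$, the completion of $S$ along $s$ is $\Spf R[[t]]$, with $t=(t_1,\dots,t_d)$. Put $I=(t_1,\dots,t_d)$.

A \emph{flat bundle} is a vector bundle with an integrable connection having logarithmic poles along $D$. On a family it is \emph{relative} if one can differentiate only along the fibers, and \emph{absolute} if one can also differentiate in the directions of the base. All connections are linear over the ring of constants.
\end{notation}

A flat bundle $(E,\nabla)$ on $\Xbar_s$ is a \emph{Picard--Fuchs equation} if the eigenvalues of its residues are rational numbers in $[0,1)$, and its restriction to $X_s$ is the Gauss--Manin connection on $R^w\pi_*\Omega^\bullet_{Y/X_s}$ for some $w\geq 0$ and some smooth projective $\pi\colon Y\to X_s$. Any flat bundle $E$ on $\Xbar_s$ extends uniquely to an absolute flat bundle $\sV$ over $\Spf R_\Q[[t]]$ (Lemma \ref{lem:cauchy}). This is its \emph{formal isomonodromic deformation}.

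\begin{theorem}[{Lam--Litt \cite[Theorem 6.1.3]{LL25}}]\label{thm:main}
Let $(E,\nabla)$ be a Picard--Fuchs equation on $\Xbar_s$. The following are equivalent.
\begin{enumerate}
\item \emph{(algebraicity)} There is a dominant map $T\to S_\CC$ from a smooth connected variety, and a point of $T$ over $s$, such that $E_\CC$ is the fiber at that point of an absolute flat bundle on $\Xbar_T$.
\item \emph{(integrality)} As a relative flat bundle, $\sV$ descends to $R[1/N][[t]]$ for some $N\geq 1$.
\item \emph{($\omega(p)$-integrality)} There is a function $g$ with $g(p)/p\to\infty$ such that $\sV$ descends, as a relative flat bundle, to the ring of series in $R_\Q[[t]]$ whose coefficients in degrees at most $g(p)$ lie in $R_{(p)}=R\otimes\Z_{(p)}$ for every prime $p$.
\end{enumerate}
\end{theorem}

As in \cite[\S6.1, \S7.5]{LL25}, one may invert a non-zero element of $R$ in (2) and (3). Since (1) does not involve $R$, it would make no difference to allow any finitely generated extension of $R$ in $\CC$.

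\subsection{Outline of proof}

The substance of the theorem is $(3)\Rightarrow(1)$. Following \cite{LL25}, we divide it into an algebraic step, which extends the Hodge filtration $F^\bullet$ of $E$ to $\sV$, and an analytic step, which deduces algebraicity. The analytic step is a theorem of Esnault and Kerz. Our contribution is to the algebraic step.

We first reduce to a family of curves. Suppose that $F^\bullet$ has been extended modulo $I^n$, and let $\sum_{|\alpha|=n}o_\alpha t^\alpha$ be the obstruction to extending it further. For a suitable large prime $p$ we argue as follows.
\begin{enumerate}[(a)]
\item Substitute $t_i\mapsto t_i^p$ and form the lattice $\sH=\sum_i p^{-i}F^i$, which is defined modulo $I^{pn}$. Frobenius turns $\sH$ into an integral model of $\sV$ modulo $I^{pn}$.
\item By $\omega(p)$-integrality, this model lifts modulo $I^{pn+1}$.
\item Frobenius can be undone, so $\sH$ also lifts modulo $I^{pn+1}$.
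\item Compute the obstruction $\sum o_\alpha t^{p\alpha}$ in bases of the lifted lattice. Because of the factors $p^{-i}$, every matrix entry that contributes is divisible by $p$.
\end{enumerate}
A non-zero $o_\alpha$ cannot be divisible by $p$ for all such choices, so the obstruction vanishes.

\subsection{Related work}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one, and we borrow a good deal from it. Besides the two-step strategy, the ideas in (a) and (b) come from \cite[\S10.4, \S7.5]{LL25}, where (a) is phrased using the Higgs--de Rham flow of Lan--Sheng--Zuo \cite{LSZ19}. The passage to a cover and the adjustment of residues in \S\ref{sec:proof} follow \cite[\S7.7, \S12]{LL25}. The two substantial results that we quote, due to Esnault--Kerz and to Faltings, are also inputs to that proof. They are stated in \S\ref{sec:hodge}. The first is purely complex-analytic, and the second concerns only the fiber over $s$.

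The difference lies in (c) and (d). Lam and Litt compare the obstruction with the $p$-curvature of the isomonodromy foliation. To do so they develop the $p$-curvature of a crystal of functors, apply the correspondence of Ogus--Vologodsky \cite{OV07} and its logarithmic version, prove degeneration of the conjugate and Hodge--de Rham spectral sequences over Artinian bases, and conclude by a $T^1$-lifting argument on the irreducible summands of $E$ \cite[\S\S9--11 and Appendices A, B]{LL25}. Section \ref{sec:deform} replaces all of this and uses none of those tools. It is closer to their argument for linear equations \cite[\S3.3]{LL25}, which rests on Mazur's principle that the Hodge filtration measures divisibility of Frobenius \cite[Theorem 8.26]{BO78}.

Undoing Frobenius is an old idea, going back to Cartier descent and to the Frobenius antecedents of Christol and Dwork \cite{CD94}. General equivalences between connections and $p$-connections are due to Shiho \cite{Shi15} and Xu \cite{Xu19}; see \cite{Fer26} for logarithmic versions. We need only one square-zero step on a curve, which we prove directly. The $p$-curvature of the isomonodromy foliation has since been studied further in \cite{LL26} and \cite{Bar26}, with a view to the whole foliation rather than a single leaf.

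\section{Preliminaries on isomonodromy}

We keep Notation \ref{notation} and fix a flat bundle $E$ on $\Xbar_s$. Write $G=\End(E)$ for its sheaf of endomorphisms, and $H^*_{dR}$ for logarithmic de Rham cohomology on $\Xbar_s$. A subscript $m$ denotes reduction modulo $I^m$. The module $I^m/I^{m+1}$ is free on the monomials $t^\alpha$ with $|\alpha|=m$. To \emph{enlarge} $R$ is to replace it by a bigger finitely generated subring of $\CC$.

\subsection{Characteristic zero}

\begin{lemma}\label{lem:cauchy}
Over any $R_\Q$-algebra, reduction modulo $I$ is an equivalence from absolute flat bundles on the completion of $\Xbar$ along $\Xbar_s$ to flat bundles on $\Xbar_s$.
\end{lemma}

\begin{proof}
\'Etale coordinates adapted to $D$ identify a small affine open of the completion with $\Spf B[[t]]$, in such a way that $D$ is defined over $B$. Let $M$ be an absolute flat bundle on it, and put $\nabla_i=\nabla_{\partial/\partial t_i}$. The operator
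\[
\sum_\alpha \frac{(-t)^\alpha}{\alpha!}\,\nabla_1^{\alpha_1}\cdots\nabla_d^{\alpha_d}
\]
kills $IM$, is the identity modulo $I$, and projects $M$ onto $M^0=\bigcap_i\ker\nabla_i$; compare \cite[Proposition 8.9]{Kat70}. Hence $M^0\simeq M/IM$ and $M=M^0[[t]]$. The other components of $\nabla$ commute with the $\nabla_i$, so they preserve $M^0$. Thus $M$ is functorially the pullback of $M/IM$. This proves the lemma locally, and the local extensions glue by full faithfulness.
\end{proof}

The proof applies equally when $B$ is obtained from a $p$-adically completed coordinate ring by inverting $p$. It also shows that locally $\sV=E_\Q[[t]]$.

\subsection{Integral models}

\begin{definition}
Let $\Lambda$ be an $R$-algebra without $\Z$-torsion. A \emph{$\Lambda$-model} of $\sV_m$ is a relative flat bundle $\sG$ over $\Lambda[[t]]/I^m$, with an isomorphism of relative flat bundles $\sG\otimes\Q\simeq\sV_m\otimes_R\Lambda$ that identifies $\sG/I\sG$ with $E_\Lambda$.
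\end{definition}

We view a model as a locally free lattice in $\sV_m\otimes_R\Lambda$, stable under the relative connection. We will use $\omega(p)$-integrality only through the following condition:
\begin{equation}\label{star}\tag{$*$}
\text{for each $n\geq1$, the bundle $\sV_{pn+1}$ has an $R_{(p)}$-model for almost all $p$.}
\end{equation}
Condition (3) of Theorem \ref{thm:main} implies \eqref{star}. Indeed, the ring in (3) maps to $R_{(p)}[[t]]/I^{pn+1}$ once $g(p)\geq pn$. The fiber at $t=0$ of the given descent is a fixed lattice in $E_\Q$, so it agrees with $E$ away from finitely many primes. Note also that \eqref{star} persists when $R$ is enlarged.

\begin{lemma}[{compare \cite[\S7.5]{LL25}}]\label{lem:lift}
Suppose that $H^1_{dR}(G_\Lambda)$ has no $\Z$-torsion and that $\sV_{m+1}$ has a $\Lambda$-model. Then every $\Lambda$-model $\sG$ of $\sV_m$ lifts to a $\Lambda$-model of $\sV_{m+1}$.
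\end{lemma}

\begin{proof}
We omit $\Lambda$ from the notation. Let $\sG^+$ be a model of $\sV_{m+1}$. It agrees with $\sG$ modulo $I$. Suppose that it agrees with $\sG$ modulo $I^j$, where $1\leq j<m$. Comparing local bases, we can write locally
\[
\sG_{j+1}=(1+u)\,\sG^+_{j+1},\qquad u=\sum_{|\alpha|=j}u_\alpha t^\alpha,
\]
where the sections $u_\alpha$ of $G_\Q$ are unique modulo $G$. We have $(1+u)^{-1}\circ\nabla\circ(1+u)=\nabla+\nabla(u)$, and both lattices are stable under $\nabla$. So $\nabla(u_\alpha)$ is integral, and $u_\alpha$ defines an element of the middle term of the exact sequence
\[
H^0_{dR}(G_\Q)\to H^0_{dR}(G_\Q/G)\to H^1_{dR}(G).
\]
The middle term is torsion, so the second map is zero. We may therefore take each $u_\alpha$ to be a global horizontal endomorphism of $E_\Q$, and extend it to $\sV$ by Lemma \ref{lem:cauchy}. Then $1+u$ is an automorphism of $\sV$ as a relative flat bundle, and $(1+u)\sG^+$ is a model which agrees with $\sG$ modulo $I^{j+1}$. We conclude by induction on $j$.
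\end{proof}

For $\Lambda=\Z_p$, the definition and the proof apply word for word on the $p$-adic completion.

\subsection{The obstruction to deforming a filtration}\label{ss:ob}

Suppose that $\Xbar_s$ is a curve, and put $\Omega=\Omega^1_{\Xbar_s}(\log D_s)$. Suppose that $E$ has a filtration $F^\bullet$ by subbundles which is Griffiths-transverse, that is, $\nabla F^i\subset F^{i-1}\otimes\Omega$. It induces a filtration on $G$, and we form the complex
\[
Q=\bigl[\,G/F^0G\xrightarrow{\ \nabla\ }(G/F^{-1}G)\otimes\Omega\,\bigr]
\]
in degrees $0$ and $1$. A \emph{Hodge filtration} on a deformation of $E$ will mean a filtration by subbundles which lifts $F^\bullet$ and is Griffiths-transverse for the relative connection. We recall the standard obstruction class; see \cite{KP02} and \cite[\S7.4]{LL25}.

\begin{construction}\label{con:ob}
Let $\Lambda$ be an $R$-algebra and $m\geq 1$. Let $\sM$ be a relative flat bundle lifting $E_\Lambda$, on any deformation of $(\Xbar_s,D_s)$ over $\Lambda[[t]]/I^{m+1}$. Suppose that $\sM_m$ has a Hodge filtration $F$.

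On each member $U$ of a fine enough affine cover, choose a basis of $\sM$ whose reduction modulo $I^m$ is adapted to $F$. Each basis vector then has a degree, and the vectors of degree at least $i$ span a subbundle $F_U^i$ lifting $F^i$. Let $b_U$ be the part of the connection matrix that lowers the degree by at least $2$. Write the transition matrix from the basis on $U$ to the basis on $V$ as $g_0+g_-$, where $g_-$ is the part that lowers the degree, and put $c_{UV}=g_-g_0^{-1}$. Both $b_U$ and $c_{UV}$ vanish modulo $I^m$. Using the basis on $U$, we regard them as sections of $G\otimes\Omega\otimes I^m/I^{m+1}$ and $G\otimes I^m/I^{m+1}$. By construction,
\[
F_V=(1+c_{UV})F_U,\qquad \nabla-b_U\ \text{ is Griffiths-transverse for }F_U.
\]
These properties determine $c_{UV}$ modulo $F^0G$ and $b_U$ modulo $F^{-1}G$. Hence $c_{UW}=c_{UV}+c_{VW}$ and $b_V-b_U=\nabla(c_{UV})$ in $Q\otimes I^m/I^{m+1}$, so $(c_{UV},b_U)$ is a \v{C}ech cocycle. Any other local lifts of $F$ have the form $(1+a_U)F_U$ with $a_U\in G\otimes I^m/I^{m+1}$, and they change the cocycle by the coboundary $(a_V-a_U,\nabla(a_U))$. We obtain a class
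\[
\ob(\sM,F)\in H^1(Q_\Lambda)\otimes I^m/I^{m+1},
\]
independent of the bases, which vanishes if and only if $F$ lifts to a Hodge filtration on $\sM$.
\end{construction}

The construction applies equally on $p$-adic completions, with or without $p$ inverted.

\section{Preliminaries on Hodge theory}\label{sec:hodge}

\subsection{The non-abelian fixed part theorem}

The following theorem builds on Deligne's finiteness theorem \cite{Del87} and Simpson's non-abelian Hodge loci \cite{Sim97}.

\begin{theorem}[{Esnault--Kerz \cite[Theorem 1.1]{EK}}]\label{thm:EK}
Let $S$ be a smooth connected quasi-projective complex variety and $s\in S$. Let $\Xbar\to S$ be smooth and projective with connected fibers, and let $D$ be a relative normal crossings divisor. Assume that $X=\Xbar\setminus D\to S$ has a section. Let $\mathbb V$ be a complex local system on $X_s$ underlying a polarizable $\Z$-variation of Hodge structure. The following are equivalent.
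\begin{enumerate}[(i)]
\item The isomorphism class of $\mathbb V$ has finite orbit under $\pi_1(S,s)$.
\item After a finite \'etale base change of $(S,s)$, $\mathbb V$ extends to a local system on $X$.
\item The Hodge filtration on the Deligne extension of $\mathbb V$ to $\Xbar_s$ extends to a relatively Griffiths-transverse filtration by subbundles of its formal isomonodromic deformation.
\end{enumerate}
\end{theorem}

We use (iii) only for families of curves and unipotent local monodromy.

\subsection{The crystalline Frobenius}

A projective morphism from a smooth complex variety to a smooth curve is \emph{semistable} if its fibers are reduced divisors with simple normal crossings.

\begin{setup}\label{setup}
In Notation \ref{notation}, assume that the fibers of $\Xbar\to S$ are connected curves. Assume that
\[
E_\CC=R^w\pi_*\Omega^\bullet_{\Ybar/\Xbar_s}(\log\pi^{-1}D_s),
\]
with its Gauss--Manin connection, for a semistable $\pi\colon\Ybar\to\Xbar_{s,\CC}$ which is smooth away from $D_s$. By \cite{Ste76}, the logarithmic Hodge cohomology sheaves of $\pi$ are locally free and its Hodge--de Rham spectral sequence degenerates. Moreover $E_\CC$ has nilpotent residues, so it is the Deligne extension of its restriction to $X_s$. It carries the Hodge filtration $E=F^0\supset\dots\supset F^{w+1}=0$.

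We enlarge $R$ so that the semistable family and all these properties spread out over $R$, and so that the primes up to $2w+2\dim\Ybar+2$ are invertible. By generic freeness, we also arrange that $H^*_{dR}(G)$ and $H^*(Q)$ are free $R$-modules whose formation commutes with base change.
\end{setup}

Given a homomorphism $R\to\Z_p$, we regard $E$ as a bundle on the $p$-adic completion of $\Xbar_s\otimes_R\Z_p$, and put
\[
\widetilde E=\sum_i p^{-i}F^iE\subset E[1/p].
\]

\begin{theorem}[{Faltings \cite[Theorem 6.2]{Fal89}}]\label{thm:faltings}
In Setup \ref{setup}, fix $R\to\Z_p$. Let $U$ be an affine open of the $p$-adic formal curve, and let $\tau\colon U\to U$ be a lift of Frobenius with $\tau^*D_s=pD_s$. The crystalline Frobenius is a horizontal isomorphism
\[
\phi_\tau\colon\tau^*E[1/p]\xrightarrow{\ \sim\ }E[1/p]\qquad\text{with}\qquad\phi_\tau(\tau^*\widetilde E)=E.
\]
If $U$ is disjoint from $D_s$, $x$ is an \'etale coordinate on $U$, and $\tau'$ is a second lift, then $\phi_{\tau'}=\phi_\tau\circ\epsilon$, where
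\begin{equation}\label{eq:taylor}
\epsilon(\tau'^*e)=\sum_{j\geq0}\frac{(\tau'^*x-\tau^*x)^j}{j!}\;\tau^*\bigl(\nabla_{\partial/\partial x}^{\,j}\,e\bigr).
\end{equation}
\end{theorem}

In other words, $E$ is a logarithmic Fontaine--Faltings module; see also the discussion in \cite[\S5]{KS20}.

\section{Deformations of Hodge filtrations}\label{sec:deform}

\subsection{The main technical result}

\begin{theorem}\label{thm:hodge}
In Setup \ref{setup}, assume \eqref{star}. Then for each $n\geq1$, every Hodge filtration on $\sV_{n,\CC}$ lifts to a Hodge filtration on $\sV_{n+1,\CC}$. In particular, the Hodge filtration of $E_\CC$ extends Griffiths-transversally to its formal isomonodromic deformation.
\end{theorem}

\subsection{The key lemma}\label{ss:key}

Fix a homomorphism $R\to\Z_p$. Note that $p>2w+2$. Let $\sigma$ be the endomorphism $t_i\mapsto t_i^p$ of $\Z_p[[t]]$. We work on the $(p,I)$-adic formal curve over $\Z_p[[t]]$ defined by $\Xbar$, with structure sheaf $\sO$, and on its base change along $\sigma$, with structure sheaf $\sO'$. The two curves agree modulo $I$, so they have the same underlying space.

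Put $\sV'=\sigma^*\sV$. Thus $\sV_m$ is a locally free $\sO_m[1/p]$-module and $\sV'_m$ is a locally free $\sO'_m[1/p]$-module. Both reduce to $E[1/p]$ modulo $I$. ``Model'' now means $\Z_p$-model on the formal curve. By formal GAGA, the groups $H^1_{dR}(G)$ and $H^1(Q)$ on the formal curve are obtained from those over $R$ by applying $\otimes_R\Z_p$. In particular they are torsion-free, and Lemma \ref{lem:lift} applies.

\begin{definition}
A \emph{lattice} in $\sV'_m$ is an $\sO'_m$-submodule $\sH$ which is locally spanned by a basis of $\sV'_m$. It is a \emph{$p$-lattice} if it reduces to $\widetilde E$ modulo $I$ and is stable under $p\nabla$, where $\nabla$ is the relative logarithmic connection. A $p$-lattice has \emph{level at most $k$} if
\[
(p\nabla_\partial)^k\sH\subset p\sH
\]
for every local relative vector field $\partial$ on the complement of $D$.
\end{definition}

For example, $\widetilde E$ is a $p$-lattice in $\sV_1'$ by Griffiths transversality. It has level at most $w+1$, because $E\subset\widetilde E\subset p^{-w}E$ and $E$ is stable under $\nabla$.

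\begin{lemma}[Key lemma]\label{lem:key}
Suppose that $\sV_{m+1}$ has a model. Then every $p$-lattice in $\sV'_m$ of level at most $w+1$ lifts to a $p$-lattice in $\sV'_{m+1}$.
\end{lemma}

We prove this in \S\ref{ss:proofkey}, after using it.

\subsection{Induction step}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Let $F$ be a Hodge filtration on $\sV_{n,\CC}$. Enlarge $R$ so that $\sV_{n+1}$ has an $R$-model $\sE$ and $F$ comes from a Hodge filtration on $\sE_n$. Write
\[
\ob(\sE,F)=\sum_{|\alpha|=n}o_\alpha t^\alpha,\qquad o_\alpha\in H^1(Q).
\]
Suppose that some $o_\beta$ is non-zero. After localizing $R$, one of its coordinates in a basis of $H^1(Q)$ is a unit. Then for every homomorphism $R\to\Z_p$,
\begin{equation}\label{eq:notdiv}
o_\beta\notin p\,\bigl(H^1(Q)\otimes_R\Z_p\bigr).
\end{equation}
Such homomorphisms exist for infinitely many $p$: map $R$ to a number field, and take large primes which split completely in it. By \eqref{star}, we can fix one for which $\sV_{pn+1}$ has a model.

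Since $\sigma(I^n)\subset I^{pn}$ and $\sigma(I^{n+1})\subset I^{pn+1}$, we can pull back $F$ to a Hodge filtration $\sigma^*F$ on $\sV'_{pn}$, and local bases of $\sE$ to local bases of $\sV'_{pn+1}$. Construction \ref{con:ob}, carried out in the pulled-back bases, gives
\begin{equation}\label{eq:pullback}
\ob(\sV'_{pn+1},\sigma^*F)=\sum_{|\alpha|=n}o_\alpha t^{p\alpha},
\end{equation}
with coefficients in $H^1(Q)\otimes_R\Q_p$.

We now compute the same class in other bases. Consider
\[
\sH=\sum_i p^{-i}\,\sigma^*F^i\sE_n\subset\sV'_{pn}.
\]
This is a $p$-lattice of level at most $w+1$, for the same reasons as $\widetilde E$. By Lemma \ref{lem:key}, it lifts to a $p$-lattice $\sH^+\subset\sV'_{pn+1}$. The lattice $\sH$ has local bases adapted to $\sigma^*F$, obtained from adapted bases of $\sigma^*\sE_n$ by multiplying the vectors of degree $i$ by $p^{-i}$. Lift these to bases of $\sH^+$. In such bases the transition matrices are integral, and so are $p$ times the connection matrices. The coefficients of $c_{UV}$ therefore lie in $\End(\widetilde E)$, and those of $b_U$ lie in $p^{-1}\End(\widetilde E)\otimes\Omega$.

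Now $\End(\widetilde E)=\sum_i p^{-i}F^iG$, so
\[
\End(\widetilde E)\subset F^0G[1/p]+pG,\qquad p^{-1}\End(\widetilde E)\subset F^{-1}G[1/p]+pG.
\]
Hence the cocycle $(c_{UV},b_U)$ has coefficients in $pQ\subset Q[1/p]$. By \eqref{eq:pullback}, every $o_\alpha$ lies in $p\,(H^1(Q)\otimes_R\Z_p)$, which contradicts \eqref{eq:notdiv}. So $\ob(\sE,F)=0$, and $F$ lifts. The last assertion follows by induction on $n$, starting from $\sV_{1,\CC}=E_\CC$.
\end{proof}

\subsection{Proof of the key lemma}\label{ss:proofkey}

We keep the notation of \S\ref{ss:key}. A \emph{chart} $(U,x)$ is an affine open $U$ on which $\widetilde E$ is free, together with an \'etale coordinate $x\in\sO(U)$ such that $D\cap U=\{x=0\}$. Thus $x$ is a unit if $U$ does not meet $D$. Cover the curve by charts so that the overlap of any two of them is disjoint from $D$.

On a chart, let $\sigma_x$ be the unique lift of Frobenius with $t_i\mapsto t_i^p$ and $x\mapsto x^p$. It factors as $\sO\to\sO'\to\sO$. The second map is $\Z_p[[t]]$-linear, and since $x$ is \'etale it makes $\sO$ a free $\sO'$-module with basis $1,x,\dots,x^{p-1}$. We write
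\[
\delta=\nabla_{\partial/\partial x},\qquad\theta=\nabla_{x\,\partial/\partial x}
\]
for these operators on $\sV$ and for their base changes to $\sV'$. The operator $\delta$ is used only away from $D$.

By Lemma \ref{lem:cauchy}, the crystalline Frobenius of Theorem \ref{thm:faltings} extends uniquely to an isomorphism of absolute flat bundles $\sigma_x^*\sV\to\sV$ on $U$. Since $\sigma_x^*\sV=\sO\otimes_{\sO'}\sV'$, this restricts to an injective $\Q_p[[t]]$-linear map
\[
\phi_x\colon\sV'\to\sV.
\]

\begin{lemma}\label{lem:phi}
For every $m\geq 1$, the map $\phi_x\colon\sV'_m\to\sV_m$ is injective, and on $U$ we have
\begin{equation}\label{eq:decomp}
\sV_m=\bigoplus_{j=0}^{p-1}x^j\phi_x(\sV'_m),\qquad\theta\bigl(x^j\phi_x(v)\bigr)=x^j\phi_x\bigl((j+p\theta)v\bigr).
\end{equation}
On the overlap with a second chart $(V,y)$, write $\sigma_y(x)-x^p=pu$ with $u\in\sO$. Then
\begin{equation}\label{eq:change}
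\phi_y(v)=\sum_{j\geq0}u^j\,\phi_x\Bigl(\frac{(p\delta)^j}{j!}\,v\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Injectivity and the decomposition come from the basis $1,x,\dots,x^{p-1}$. The formula for $\theta$ follows from horizontality, because $\sigma_x^*(dx/x)=p\,dx/x$.

On the overlap, $\sV=E[1/p][[t]]$ contains the submodule $E[[t]]$, which is stable under the absolute connection. The lifts $\sigma_x$ and $\sigma_y$ agree modulo $p$ and agree on the $t_i$. As $p$ is odd, Taylor's series \eqref{eq:taylor} converges and gives the usual isomorphism of absolute flat bundles $\sigma_y^*\sV\to\sigma_x^*\sV$. Both sides of \eqref{eq:change} thus come from maps of absolute flat bundles $\sigma_y^*\sV\to\sV$. They agree modulo $I$ by Theorem \ref{thm:faltings}, so they are equal by Lemma \ref{lem:cauchy}.
\end{proof}

For a lattice $\sH\subset\sV'_m$ over an open subset of $U$, let
\[
\Phi_x(\sH)=\bigoplus_{j=0}^{p-1}x^j\phi_x(\sH)\subset\sV_m
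\]
be the $\sO_m$-span of $\phi_x(\sH)$. The map $\phi_x$ takes a basis of $\sH$ to a basis of $\Phi_x(\sH)$, and
\begin{equation}\label{eq:recover}
\sH=\phi_x^{-1}\bigl(\Phi_x(\sH)\bigr).
\end{equation}
We have $\theta\phi_x=\phi_x\,p\theta$ by \eqref{eq:decomp}, and $\Phi_x(\widetilde E)=E$ by Theorem \ref{thm:faltings}. Hence \emph{$\sH$ is a $p$-lattice if and only if $\Phi_x(\sH)$ is a model} over the open set in question.

\begin{lemma}\label{lem:indep}
If $\sH$ is a $p$-lattice of level at most $p-1$ on the overlap of two charts $(U,x)$ and $(V,y)$, then $\Phi_x(\sH)=\Phi_y(\sH)$.
\end{lemma}

\begin{proof}
We have $(p\delta)^j\sH\subset p^{\lfloor j/(p-1)\rfloor}\sH$ and $v_p(j!)\leq\lfloor j/(p-1)\rfloor$. So $(p\delta)^j/j!$ preserves $\sH$. For $v\in\sH$, every term of \eqref{eq:change} therefore lies in $\Phi_x(\sH)$, which is $p$-adically closed. Thus $\Phi_y(\sH)\subset\Phi_x(\sH)$, and the other inclusion follows by symmetry.
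\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\sH\subset\sV'_m$ be a $p$-lattice of level at most $w+1$. By Lemma \ref{lem:indep}, the $\Phi_x(\sH)$ glue to a model $\sG$ of $\sV_m$. By Lemma \ref{lem:lift}, $\sG$ lifts to a model $\sG^+$ of $\sV_{m+1}$. We descend $\sG^+$ on each chart, and then glue.

\emph{Descent.} On a chart $(U,x)$, let $P$ be the projection of $\sV_{m+1}(U)$ onto the summand $j=0$ of \eqref{eq:decomp}. We claim that
\[
P=\lim_{k\to\infty}\bigl(1-\theta^{(p-1)p^k}\bigr).
\]
Indeed, $\theta$ acts on the $j$-th summand through the operator $j+p\theta$ on $\sV'_{m+1}$, and there $\theta$ preserves the lattice $\sigma^*\sG^+$. So $(j+p\theta)^{(p-1)p^k}$ tends $p$-adically to $0$ if $j=0$, and to $1$ if $0<j<p$. This proves the claim. Since $\sG^+(U)$ is $p$-adically closed and stable under $\theta$, it is stable under $P$.

Let $e_1,\dots,e_r$ be a basis of $\sH$ on $U$. Lift each $\phi_x(e_a)\in\sG(U)$ to $\sG^+(U)$ and apply $P$. The result is again a lift of $\phi_x(e_a)$ to $\sG^+(U)$, and it has the form $\phi_x(e_a^+)$ with $e_a^+\in\sV'_{m+1}(U)$ lifting $e_a$. By Nakayama's lemma, the $e_a^+$ form a basis of $\sV'_{m+1}$, and the $\phi_x(e_a^+)$ form a basis of $\sG^+$. So the lattice $\sH_x^+$ spanned by the $e_a^+$ lifts $\sH$ and satisfies $\Phi_x(\sH_x^+)=\sG^+$. In particular it is a $p$-lattice.

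\emph{Gluing.} There is an exact sequence
\[
0\to\widetilde E\otimes I^m/I^{m+1}\to\sH_x^+\to\sH\to0
\]
compatible with $p\nabla$. Both $\widetilde E$ and $\sH$ have level at most $w+1$, so $\sH_x^+$ has level at most $2w+2\leq p-1$. On the overlap with $(V,y)$, Lemma \ref{lem:indep} gives
\[
\Phi_y(\sH_x^+)=\Phi_x(\sH_x^+)=\sG^+=\Phi_y(\sH_y^+).
\]
Hence $\sH_x^+=\sH_y^+$ by \eqref{eq:recover}, and the $\sH_x^+$ glue to a $p$-lattice lifting $\sH$.
\end{proof}

\begin{remark}
In the application $m=pn$, and the model $\sG$ of $\sV_{pn}$ exists without any integrality hypothesis. The hypothesis is used only for the terms of degree exactly $pn$, and for each $n$ only at one prime. This accounts for the condition $g(p)/p\to\infty$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Let $E$ be a Picard--Fuchs equation arising from $\pi\colon Y\to X_s$, and let $\mathbb V=R^w\pi_*\CC$. This local system underlies a polarizable $\Z$-variation of Hodge structure and is semisimple \cite[\S4.2]{Del71}. We compare the conditions of Theorem \ref{thm:main} with the following one:
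\begin{enumerate}
\item[(0)] the isomorphism class of $\mathbb V$ has finite orbit under $\pi_1(S_\CC,s)$.
\end{enumerate}

Geometric constructions in this section take place over $\CC$, and are spread out by enlarging $R$. A dominant map of smooth connected varieties has image of finite index on fundamental groups. So passing to a connected \'etale neighborhood of $s$ affects neither (0) nor $\sV$. Over a suitable affine such neighborhood, each connected component of $X$ has connected fibers and admits a section. We treat the components separately. When applying Theorem \ref{thm:EK} and in \S\ref{ss:reduction}, we may therefore assume that $S$ is affine and that $X\to S$ has connected fibers and a section.

\subsection{Reduction to semistable families over curves}\label{ss:reduction}

Assume that $\dim X_s\geq1$.

\begin{lemma}\label{lem:curve}
After passing to an \'etale neighborhood of $s$, there are a smooth projective family of connected curves $\Cbar\to S$, a disjoint union of sections $\Delta\subset\Cbar$, and an $S$-morphism $h\colon\Cbar\to\Xbar$ which maps $C=\Cbar\setminus\Delta$ to $X$, such that:
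\begin{enumerate}[(i)]
\item $C\to S$ has a section;
\item the image of $\pi_1(C_s)\to\pi_1(X_s)$ has finite index;
\item $Y\times_{X_s}C_s$ extends to a semistable family over $\Cbar_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\Xbar$ in a projective space over $S$. A general linear subspace of the appropriate codimension meets $\Xbar_s$ in a smooth connected curve transverse to $D_s$. By the Lefschetz theorem \cite[Part II, \S5.1]{GM88}, the fundamental group of its part in $X_s$ surjects onto $\pi_1(X_s)$. Near $s$, the same subspace cuts out a smooth family of curves transverse to $D$. So we may assume that $\Xbar\to S$ is a family of curves.

By semistable reduction \cite{KKMS73}, there is a finite cover $\overline Z\to\Xbar_s$ by a smooth connected curve, and a semistable family over $\overline Z$ which agrees with the pullback of $Y$ over a dense open set. Pass to an \'etale neighborhood of $s$ and add disjoint sections to $D$. We may then assume that the preimage $Z$ of $X_s$ lies in this open set and is \'etale over $X_s$, and that $X\to S$ has a section. Removing points from $X_s$ is surjective on fundamental groups, so this is harmless for (ii).

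The section gives $\pi_1(X)=\pi_1(X_s)\rtimes\pi_1(S)$. The group $\pi_1(X_s)$ has only finitely many subgroups of a given index, so some $\Pi\subset\pi_1(S)$ of finite index preserves $\pi_1(Z)$. Replace $S$ by the cover defined by $\Pi$, and let $C\to X$ be the finite \'etale cover defined by $\pi_1(Z)\rtimes\Pi$. Then $C_s=Z$, and $C\to S$ has a section. Let $\Cbar$ be the normalization of $\Xbar$ in $C$. By Abhyankar's lemma, $\Cbar$ is smooth over $S$ and its reduced boundary $\Delta$ is \'etale over $S$. A last \'etale base change splits $\Delta$ into sections.
\end{proof}

\begin{lemma}\label{lem:residues}
If $E$ satisfies \eqref{star}, then after enlarging $R$ so does the Deligne extension $E'$ of $h^*\mathbb V$ to $\Cbar_s$, with respect to the family $(\Cbar,\Delta)$.
\end{lemma}

\begin{proof}
Pullback along $h$ takes $\sV$ to the formal isomonodromic deformation of $h^*E$, by Lemma \ref{lem:cauchy}, and it takes models to models. So $h^*E$ satisfies \eqref{star}. The eigenvalues of its residues are non-negative. They are integers, because $h^*\mathbb V$ has unipotent local monodromy by (iii). Invert in $R$ all positive integers up to the largest eigenvalue.

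Let $z$ be a component of $\Delta$, and let $\lambda>0$ be an eigenvalue of the residue along $z$. Let $\sG$ denote $h^*E$, $h^*\sV$, or a model of some $h^*\sV_m$. The characteristic polynomial of the residue of $h^*\sV$ does not depend on $t$, by the local description in Lemma \ref{lem:cauchy}, and a model has the same characteristic polynomial. Distinct eigenvalues differ by units, so $\sG|_z$ is the direct sum of the generalized eigenspaces of the residue.

Let $\sG'\subset\sG$ be the preimage of the generalized $\lambda$-eigenspace. Then $\sG'(z)$ is a flat bundle which agrees with $\sG$ away from $z$. In its residue, $\lambda$ is replaced by $\lambda-1$ and the other eigenvalues are unchanged. This operation commutes with base change, and by the local description it preserves the absolute connection on $h^*\sV$. So it preserves \eqref{star}. After finitely many such operations all residues are nilpotent, and the resulting bundle is $E'$.
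\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear that (2) implies (3), and we have seen that (3) implies \eqref{star}. It remains to prove the following three implications.

\emph{\eqref{star} implies (0).} If $X_s$ is a point there is nothing to prove. Otherwise choose $h\colon\Cbar\to\Xbar$ as in Lemma \ref{lem:curve}. Then $(\Cbar,\Delta,E')$ is as in Setup \ref{setup}, and it satisfies \eqref{star} by Lemma \ref{lem:residues}. By Theorems \ref{thm:hodge} and \ref{thm:EK}, the class of $h^*\mathbb V$ has finite orbit under $\pi_1(S,s)$.

Through the section of $C\to S$, the group $\pi_1(S,s)$ acts compatibly on $\pi_1(C_s)$ and $\pi_1(X_s)$. Let $\Gamma$ be the image of the first group in the second, and let $\rho$ be the monodromy representation of $\mathbb V$. We have shown that the restrictions $\rho^\gamma|_\Gamma$, for $\gamma\in\pi_1(S,s)$, lie in finitely many isomorphism classes. Each $\rho^\gamma$ is semisimple and embeds in the representation induced from $\rho^\gamma|_\Gamma$, which is finite-dimensional since $\Gamma$ has finite index. A finite-dimensional representation has only finitely many semisimple subrepresentations up to isomorphism. This proves (0).

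\emph{(1) implies (0).} Under (1), $\mathbb V$ extends to a local system on $X_T$. Its class is therefore fixed by the image of $\pi_1(T)$, which has finite index in $\pi_1(S,s)$.

\emph{(0) implies (1) and (2).} By Theorem \ref{thm:EK}, $\mathbb V$ extends to a local system on $X_T$ for some connected \'etale neighborhood $T$ of $s$. By \cite[II, \S5]{Del70}, this local system comes from an algebraic absolute flat bundle on $\Xbar_T$ whose residues have eigenvalues with real part in $[0,1)$. Its fiber over $s$ is $E_\CC$, by uniqueness of the Deligne extension. This gives (1).

Spread out $T$ and this bundle over a finitely generated ring $R'$ with $R\subset R'\subset\CC$, and complete along $s$. By Lemma \ref{lem:cauchy}, we obtain compatible $R'$-models of all the $\sV_m$. This is (2) over $R'$.

Finally we return from $R'$ to $R$. By generic freeness, after inverting one element of $R$ we may assume that $R'$ and $H^1_{dR}(G)$ are free $R$-modules. Then $R'$ is faithfully flat over $R$, and Lemma \ref{lem:lift} applies with $\Lambda=R'$. Let $\sG$ be an $R$-model of $\sV_m$, and lift local bases of $\sG$ to $\sV_{m+1}$. As in the proof of Lemma \ref{lem:lift}, the resulting local lattices differ on overlaps by sections of $(G_\Q/G)\otimes I^m/I^{m+1}$. Together with the connection matrices, taken modulo integral ones, these sections form a cocycle. Its class in
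\[
H^1_{dR}(G_\Q/G)\otimes I^m/I^{m+1}
\]
vanishes if and only if $\sG$ lifts to an $R$-model of $\sV_{m+1}$. By Lemma \ref{lem:lift} the class vanishes after applying $\otimes_RR'$, so it vanishes. Starting from $E$, we thus obtain compatible $R$-models of all the $\sV_m$, which proves (2).
\end{proof}

\end{document}
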